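\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\IW}{{\rm I}_W}
\newcommand{\MI}{{\sf MI}}
\newcommand{\cR}{\mathcal R_\gamma}
\newcommand{\cG}{\mathcal G_{m,n}}
\newcommand{\cF}{\mathcal F_{m,n}}
\newcommand{\cS}{\mathcal S_{m,n}}
\newcommand{\hX}{\widehat X}
\newcommand{\sT}{{\sf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\de}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

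\title{The Exact Minimax Risk of Matrix Denoising\\ with Unknown Noise Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation, in operator norm, of an incoherent matrix $X\in\R^{m\times n}$ from $Y=X+W$, where the entries of $W$ are i.i.d.\ with unknown law and Fisher information $\IW$. Let $m\le n$, $m/n\to\gamma$ and $\|X\|\le M\sqrt n$. We prove that the minimax risk is equivalent to $\sqrt{n/\IW}\,\cR(M\sqrt{\IW})$ for an explicit function $\cR\le1$. The formula holds for every $M$ and every aspect ratio, and it is the same for rank one and for unconstrained rank. This solves an open problem of Montanari, Ruan and Yan. The risk is attained adaptively, with no smoothness or moment assumption on the noise.

The optimal estimator keeps a part of the bulk of the spectrum. Even for Gaussian noise it strictly improves on the best singular value shrinkers that discard the bulk. For square matrices at the spectral threshold, it lowers the normalized error from $1$ to the optimal value $1/2+1/\pi$.
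\end{abstract}

\section{Introduction and main result}

A matrix $X\in\R^{m\times n}$ is observed through
\begin{equation}
Y=X+W,
\end{equation}
where the $W_{ij}$ are i.i.d.\ and their law is unknown. An estimator $\hX(Y)$ is judged by $\E\|\hX-X\|$, with $\|\cdot\|$ the operator norm. After transposing we may suppose $m\le n$. All limits are taken as $m,n\to\infty$ with $m/n\to\gamma\in[0,1]$. We put $\IW=\int (p')^2/p$ if the noise has an absolutely continuous density $p$, and $\IW=\infty$ otherwise.

Montanari, Ruan and Yan \cite{MRY} studied this problem for $\gamma>0$ over the class $\cF(r,M,\eta)$ of matrices satisfying
\[
\rank X\le r,\qquad \|X\|\le M\sqrt n,\qquad \|X\odot X\|\le Mn^{1/2-\eta},
\]
whose rows and columns have Euclidean norms at most $Mn^{1/2-\eta}$ and $Mm^{1/2-\eta}$. Here $\odot$ is the entrywise product. Their noise is centered and has finite variance, finite Fisher information and a $C^3$ density with bounded derivatives. In units of $\sqrt{n/\IW}$, they obtained adaptive estimators with risk at most $1$ for fixed $r$, and at most $1+\sqrt\gamma$ for unconstrained rank. They also proved a lower bound that tends to $1$ as $M\to\infty$. They left open the gap for unconstrained rank, and their bounds do not determine the risk at any finite $M$. Thus the following question remained:
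\begin{center}
\emph{What is the minimax risk exactly, and for which noise laws can it be attained adaptively?}
\end{center}

The answer involves the limiting law $\mu$ of the singular values of an $m\times n$ matrix with i.i.d.\ ${\sf N}(0,1/n)$ entries. With $s_\pm=1\pm\sqrt\gamma$, it has density $\sqrt{(s_+^2-s^2)(s^2-s_-^2)}/(\pi\gamma s)$ on $[s_-,s_+]$, and it is the point mass at $1$ if $\gamma=0$. Let $t_c=\gamma^{1/4}$ be the spectral threshold. For a signal strength $t>0$, write $\tau=t^2$ and
\begin{equation}\label{eq:params}
H=\frac{\sqrt{(1+\tau)(\gamma+\tau)}}{t},\quad
\alpha=\frac{\gamma+\tau}{H},\quad
\beta=\frac{1+\min(\tau,\gamma/\tau)}{H},\quad
\nu_t(\de s)=\frac{\gamma\,\mu(\de s)}{H^2-s^2}.
\end{equation}
Define $\cR(0)=0$, $\cR(\infty)=1$ and
\begin{equation}\label{eq:R}
\cR(t)=\frac12\min_{\theta\in\R}\Big\{\alpha e^{\theta}+\beta e^{-\theta}
-\int\Big(H\cosh\theta-\sqrt{H^2\cosh^2\theta-s^2}\Big)\nu_t(\de s)\Big\}.
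\end{equation}

Our upper bound holds over a class with no constraint on the rank, the rows or the columns:
\begin{equation}
\cG(M,\delta)=\big\{X:\ \|X\|\le M\sqrt n,\ \ \|X\odot X\|\le\delta\sqrt n\big\},\qquad M\in(0,\infty].
\end{equation}
A shift of the noise cannot be told apart from a constant signal, so the noise must be centered in some way. Fix a known $\psi\in C^2(\R)$ with $\psi'>0$ and $\psi',\psi''$ bounded. Our only assumption is
\begin{itemize}
\item[{\sf A.}] $\E\psi(W_{11})=0$ and $\E\psi(W_{11})^2<\infty$.
\end{itemize}
For $\psi(x)=x$ this means zero mean and finite variance. For $\psi=\tanh$ it holds for every symmetric law, and for exactly one translate of an arbitrary law.

\begin{theorem}\label{thm:upper}
Let $M\in(0,\infty]$ and $\delta_n\to0$. There is an estimator $\hX$, depending only on $\gamma,M,(\delta_n)$ and $\psi$, such that for every noise law satisfying {\sf A},
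\begin{equation}
\limsup_{n\to\infty}\ \sup_{X\in\cG(M,\delta_n)}\frac{\E\|\hX-X\|}{\sqrt n}\le\frac{\cR(M\sqrt{\IW})}{\sqrt{\IW}}.
\end{equation}
The right side is zero if $\IW=\infty$. The estimator built for $M=\infty$ satisfies this bound simultaneously for all $M\ge t_c/\sqrt{\IW}$.
\end{theorem}

The matching lower bound holds over the much smaller class
\[
\cS(M)=\big\{X:\ \rank X\le1,\ \ \|X\|\le M\sqrt n,\ \ \max\nolimits_{i,j}|X_{ij}|\le (\log m)/\sqrt m\big\}.
\]

\begin{theorem}\label{thm:lower}
Let $\IW<\infty$ and $M\in(0,\infty]$. Then
\begin{equation}
\liminf_{n\to\infty}\ \inf_{\hX}\sup_{X\in\cS(M)}\frac{\E\|\hX-X\|}{\sqrt n}\ge\frac{\cR(M\sqrt{\IW})}{\sqrt{\IW}},
\end{equation}
where the estimator may depend on the noise law.
\end{theorem}

If $\gamma>0$ and $0<\eta<1/2$, then $\cS(M)\subseteq\cF(r,M,\eta)\subseteq\cG(M,1/\log n)$ for large $n$. The two theorems therefore settle the problem of \cite{MRY}.

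\begin{corollary}
Let $\gamma>0$, $0<\eta<1/2$, $0<M<\infty$ and $\IW<\infty$. For any sequence $1\le r_n\le m$,
\[
\inf_{\hX}\sup_{X\in\cF(r_n,M,\eta)}\E\|\hX-X\|=\sqrt{n/\IW}\,\big(\cR(M\sqrt{\IW})+o(1)\big).
\]
Under {\sf A}, this risk is attained without knowledge of $r_n$, $\eta$ or the noise law.
\end{corollary}

\begin{remark}
Dropping the integral in \eqref{eq:R} gives
\begin{equation}\label{eq:rho}
\cR(t)\le\rho(t):=\sqrt{\alpha\beta}=\min\Big\{t,\sqrt{\tfrac{\gamma+t^2}{1+t^2}}\Big\}\le1 .
\end{equation}
The first inequality is strict for $\gamma>0$ and $0<t<\infty$, so both upper bounds of \cite{MRY} are improved at every finite $M$. The quantity $\rho(t)$ is the loss of the best shrinker that sets the bulk singular values to zero \cite{GD,Leeb}. That shrinker is therefore not minimax, even for Gaussian noise and rank one. For example, if $\gamma=1$ and $t\le1$, then $\rho(t)=t$, whereas
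\[
\mathcal R_1(t)=\frac t2+\frac1{2\pi}\int_0^2\sqrt{\frac{4-s^2}{(t+1/t)^2-s^2}}\,\de s,\qquad
\mathcal R_1(1)=\frac12+\frac1\pi\approx0.818 .
\]
The reason is that each singular pair in the bulk has an expected correlation of order $1/n$ with the signal. These correlations add up to order one, while the operator norm charges only for the largest coefficient used.
\end{remark}

Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:constr} defines the estimator and refines Theorem~\ref{thm:upper}. Section~\ref{sec:add} examines the role of incoherence. Section~\ref{sec:lemmas} states three lemmas, from which Sections~\ref{sec:lower} and~\ref{sec:upper} derive the lower and upper bounds. The lemmas are proved in the appendices.

\section{Related work}\label{sec:related}

The closest work is \cite{MRY}, from which we take the plan of an entrywise transformation followed by singular value shrinkage. For known noise, the role of the score function and of the Fisher information was identified in \cite{LKZ,KXZ,PWBM}. Adaptation under finite Fisher information alone is classical for a scalar location parameter \cite{Stone}. We estimate the score by the quadratic criterion of \cite{Cox,Hyv}, used recently for regression in \cite{FKXS}. Unlike the kernel method of \cite{MRY}, our analysis needs no rate of convergence to the true score.

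For fixed rank and operator norm loss, Gavish and Donoho \cite{GD} found the best shrinker for square matrices, and Leeb \cite{Leeb} found it for all aspect ratios. Both use the asymptotics of \cite{BGN} and optimize over rules that vanish on the bulk. We optimize over all estimators. Our rule for the outlying singular values is an instance of the norm-preserving completion of a block operator \cite{Parrott,DKW}. Outliers and singular subspaces at sublinear rank are described in \cite{Huang,Shmalo}. Like these papers, we use the fact that the noise resolvent is nearly scalar on the signal space. Signals of proportional rank with entries of order one lie outside our classes; see \cite{He} for a conjectural theory under non-Gaussian noise and squared error.

The Bayes risk of the rank-one model in squared error is known \cite{Mio}, but it does not determine the risk in operator norm. Our lower bound compares the posterior with a Gaussian law whose covariance is a resolvent, a picture familiar from the spherical spin glass \cite{KTJ}. It uses channel universality, which \cite{KXZ} proved for smooth log-likelihoods. We extend this to finite Fisher information through a weak-signal expansion in the spirit of \cite{IK}. We then bound the mutual information by integrating the error of a specific estimator, as in \cite{DM}.

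\section{Construction of the adaptive estimator}\label{sec:constr}

We first define the shrinkers. In addition to \eqref{eq:params}, put $\ell=\ell(t)=(\tau-\gamma/\tau)_+/H$. The function $H$ decreases on $(0,t_c]$ and increases on $[t_c,\infty)$, with $H(t_c)=s_+$. We write $H^{-1}$ for the inverse of the increasing branch. For small $\kappa>0$, let
\[
\mathcal T_\kappa=\big(\{t_c+(2j+1)\kappa:j\in\mathbb Z\}\cap(0,1/\kappa]\big)\cup\{\infty\}.
\]
Fix $t_*\in(0,\infty]\setminus\{t_c\}$ and set $R=\cR(t_*)$. If $t_*<\infty$, let $\theta_*$ be the minimizer in \eqref{eq:R} and let $k=1/(H(t_*)\cosh\theta_*)$. If $t_*=\infty$, let $k=0$. In both cases $ks_+<1$. Define
\begin{equation}\label{eq:phi}
\phi(s)=\frac{ks}{1+\sqrt{1-k^2s^2}},\qquad\text{so that}\qquad 2\phi=ks(1+\phi^2).
\end{equation}
For $t>0$, with $H,\alpha,\beta,\ell$ evaluated at $t$, let
\begin{gather}
P=\int\frac{s\phi}{1-\phi^2}\de\nu_t,\quad
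A=\alpha+H\int\frac{\phi^2}{1-\phi^2}\de\nu_t,\quad
B=\beta+H\int\frac{\phi^2}{1-\phi^2}\de\nu_t,\label{eq:PAB}\\
q(t)=\frac{\ell R(R+P)}{(R+P)^2-(A-\ell)B}\qquad(t_c<t\le t_*).\label{eq:q}
\end{gather}
For $t_*\in\mathcal T_\kappa$, the shrinker $F=F_{t_*}$ is the odd function with
\begin{equation}
F(s)=R\phi(s)\quad(0\le s\le s_+),\qquad F(H(t))=q(t)\quad(t_c+\kappa\le t\le t_*).
\end{equation}
If $t_*>t_c$, we interpolate linearly on $[s_+,H(t_c+\kappa)]$. If $t_*<\infty$, this defines $F$ up to $\bar s=H(t_*\vee t_c)$, and we extend it by keeping $s(s-F(s))$ constant for $s\ge\bar s$. We write $F[T]$ for the result of applying $F$ to the singular values of $T$.

Enlarging $\delta_n$ if necessary, assume $n^{-1/2}\le\delta_n\to0$, and let $d=\lceil\log(1/\delta_n)\rceil$. Enumerate the functions $(1+\omega)^{-2}\sin\omega x$ and $(1+\omega)^{-2}\cos\omega x$, with $\omega$ a positive rational, as $\varphi_1,\varphi_2,\dots$ These functions and $\psi$ act entrywise on matrices. A bar denotes the average of the entries, and $Y^\circ=Y-\overline Y\one\one^\sT$. The estimator has four steps.
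\begin{enumerate}
\item Let $\hat b=(\overline{\varphi_j'(Y)})_{j\le d}$, and let $\hat C$ be the empirical covariance matrix of $(\varphi_j)_{j\le d}$ over the entries of $Y$. Put
\[
\hat a=(\hat C+d^{-1}I)^{-1}\hat b,\qquad \hat c=\hat a/(\hat a^\sT\hat b\vee d^{-1}),\qquad
\hat x=\overline{\psi(Y)}\big/\big(\overline{\psi'(Y)}\vee d^{-1}\big).
\]
\item Form $T=\sum_{j\le d}\hat c_j\varphi_j(Y)^\circ+\hat x\one\one^\sT$ and $\hat\sigma^2=\hat c^\sT\hat C\hat c$. If $\hat\sigma=0$, return $T$.
\item Let $\hat t$ be the smallest point of $\mathcal T_\kappa$ that is at least
\[
\kappa+\min\Big\{\frac M{\hat\sigma},\ H^{-1}\Big(s_+\vee\frac{\|T\|}{\hat\sigma\sqrt n}\Big)\Big\}.
\]
\item Return $\hX=\hat\sigma\sqrt n\,F_{\hat t}\big[T/(\hat\sigma\sqrt n)\big]$.
\end{enumerate}

Since $\cR$ is nondecreasing (Lemma~\ref{lem:shrink}), the following statement implies Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:detailed}
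There is a sequence $\kappa=\kappa_n\to0$, depending only on $(m,n,\delta_n)$, with the following property. Assume {\sf A} and let $X=X_n\in\cG(M,\delta_n)$ be any sequence. If $\IW=\infty$, then $\E\|\hX-X\|=o(\sqrt n)$. Otherwise
\begin{equation}
\E\|\hX-X\|\le\sqrt{n/\IW}\ \cR\Big(\min\big\{M\sqrt{\IW},\ t_c\vee\|X\|\sqrt{\IW/n}\big\}\Big)+o(\sqrt n).
\end{equation}
\end{theorem}

\begin{remark}
Any sequence $\kappa_n$ that tends to zero slowly enough will do; we do not give a rate. For fixed $\kappa$, the proof gives the same bound with an extra term $e(\kappa)\sqrt{n/\IW}$, where $e(\kappa)\to0$ as $\kappa\to0$. As usual in adaptive estimation, the term $o(\sqrt n)$ depends on the noise law.
\end{remark}

\section{Incoherence and additional results}\label{sec:add}

For Gaussian noise, incoherence can be replaced by any sublinear bound on the rank.

\begin{proposition}\label{prop:gauss}
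Let $W_{11}\sim{\sf N}(0,1)$, $M\in(0,\infty]$ and $1\le r_n=o(n)$. The minimax risk over $\{\rank X\le r_n,\ \|X\|\le M\sqrt n\}$ is $\sqrt n\,(\cR(M)+o(1))$.
\end{proposition}

For general noise, the condition $\delta_n\to0$ in Theorem~\ref{thm:upper} cannot be weakened, even if the density is known and analytic.

\begin{proposition}\label{prop:sharp}
Let the noise have the Gumbel density $\exp(-x-e^{-x})$, for which $\IW=1$. For every fixed $\delta>0$,
\[
\liminf_{n\to\infty}\ \inf_{\hX}\sup_{X\in\cG(\infty,\delta)}n^{-1/2}\E\|\hX-X\|>1=\cR(\infty).
\]
\end{proposition}

These are proved at the end of Section~\ref{sec:upper} and in Appendix~\ref{app:sharp}.

\section{Notation and key lemmas}\label{sec:lemmas}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $T^\sharp=\left(\begin{smallmatrix}0&T\\T^\sT&0\end{smallmatrix}\right)$. For self-adjoint operators, $h[\cdot]$ is the functional calculus. Thus $F[T]^\sharp=F[T^\sharp]$ for odd $F$. Also, $\|T\|\le R$ if and only if $R+T^\sharp\succeq0$.

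Let $g_1(z)=\int z(z^2-s^2)^{-1}\mu(\de s)$, $g_2=\gamma g_1+(1-\gamma)/z$ and $D=g_1g_2$. The Marchenko--Pastur equation \cite{BS} reads
\begin{equation}\label{eq:MP}
zg_1=1+D,\qquad zg_2=1+\gamma D,\qquad z^2=(1+D)(1+\gamma D)/D .
\end{equation}
For $z\ge s_+$, $D$ is the smaller root of the last equation. Hence $D(H)=\min(1/\tau,\tau/\gamma)$, and
\begin{equation}\label{eq:mass}
H\nu_t(\R)=\alpha-\ell=\beta-\frac{1-\gamma}H,\qquad \beta+\ell=\frac{1+\tau}H,\qquad\alpha(\beta+\ell)=\tau .
\end{equation}

The following \emph{limit model} describes a spike of strength $t$ in the singular basis of the data. Let
\[
\mathcal K_1=\R e\oplus L^2(\nu_t;\R^2),\qquad \mathcal K_2=\R e'\oplus L^2(\nu_t;\R^2)\oplus\R,
\]
where the unit vectors $e,e'$ are omitted if $t\le t_c$. The operator $\mathsf Y:\mathcal K_2\to\mathcal K_1$ sends $e'$ to $He$, multiplies by $s$ on $L^2$, and annihilates the last summand. Choose functions $\mathsf a(s),\mathsf b(s)\in\R^2$ with $|\mathsf a(s)|^2=|\mathsf b(s)|^2=H$ and $\langle\mathsf a(s),\mathsf b(s)\rangle=s$. Give $\mathsf b$ the last coordinate $\sqrt{(1-\gamma)/H}$. With $\mathsf u=\sqrt\ell\,e+\mathsf a$ and $\mathsf v=\sqrt\ell\,e'+\mathsf b$, the loss of a shrinker $F$ is
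\[
L_F(t)=\|F[\mathsf Y]-\mathsf u\mathsf v^*\|.
\]

\subsection{Key lemmas}

The first lemma is deterministic. Its main point is that the shrinker tuned to $t_*$ also handles every weaker spike.

\begin{lemma}\label{lem:shrink}
\begin{enumerate}
\item[(a)] The minimizer in \eqref{eq:R} is unique. The function $\cR$ is continuous and nondecreasing on $[0,\infty]$, and positive on $(0,\infty]$.
\item[(b)] At $t=t_*<\infty$ we have $A=e^{-\theta_*}(R+P)$ and $B=e^{\theta_*}(R+P)$.
\item[(c)] For $0<t\le t_*$ we have $\sqrt{AB}-P\le R$.
\item[(d)] For $t_*\in\mathcal T_\kappa$, the function $s-F(s)$ is continuous, is bounded by $3$ in absolute value, and vanishes at infinity. Moreover $L_F(t)\le R+C_\gamma\sqrt\kappa$ for $0<t\le t_*$.
\end{enumerate}
\end{lemma}

The second lemma reduces growing rank to the limit model. Call a sequence of pairs $(X,Z)$ of $m\times n$ matrices \emph{admissible} if $X$ is deterministic, $Z$ has i.i.d.\ centered entries of variance $1/n$, and one of the following holds:
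\begin{equation}\label{eq:adm}
|Z_{ij}|\le n^{-2/5}\ \text{ and }\ \rank X\le n^{3/4};\qquad\quad Z\text{ is Gaussian and }\rank X=o(n).
\end{equation}

\begin{lemma}\label{lem:rmt}
Let $(X,Z)$ be admissible.
\begin{enumerate}
\item[(a)] $\|Z\|=s_++o_P(1)$. If $\|X\|$ is bounded, then $\|X+Z\|=H(\|X\|\vee t_c)+o_P(1)$.
\item[(b)] Let $X=uv^\sT$, with $|u|^2\to\alpha$ and $|v|^2\to\beta+\ell$ for some $t>0$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $X+Z$. Let $a_i,b_i$ be the coordinates of $u,v$ in its left and right singular bases, with $s_i=a_i=0$ for $m<i\le n$. For continuous $h$, in probability,
\begin{gather*}
\sum_ih(s_i)a_i^2\to\ell h(H)+H\!\int\! h\,\de\nu_t,\qquad
\sum_ih(s_i)b_i^2\to\ell h(H)+H\!\int\! h\,\de\nu_t+\frac{1-\gamma}Hh(0),\\
\sum_ih(s_i)a_ib_i\to\ell h(H)+\int sh\,\de\nu_t\quad\text{if }h(0)=0 .
\end{gather*}
\item[(c)] Let $F$ be odd and continuous, with $s-F(s)\to0$ at infinity, and let $t_*\in(0,\infty]$. Suppose that $|F|\le R$ on $[0,s_+]$ and $L_F(t)\le R$ for all finite $t\in(0,t_*]$. If $\|X\|\le t_*$, then $\|F[X+Z]-X\|\le R+o_P(1)$.
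\end{enumerate}
\end{lemma}

The third lemma describes the first two steps of the estimator.

\begin{lemma}\label{lem:score}
Assume {\sf A}. There are numbers $\sigma_n\to\IW^{-1/2}$ and matrices $N=N(W)$ whose entries are i.i.d., centered, of variance $\sigma_n^2$ and bounded by $(\log n)^C$, with the following properties. For large $n$ and all $X\in\cG(\infty,\delta_n)$,
\[
\E\|T-X-N\|\le\delta_n^{1/3}\sqrt n,\qquad \E|\hat\sigma^2-\sigma_n^2|\le\delta_n^{1/3},\qquad
\E\|N\|^2\le C(n\sigma_n^2+\sqrt n).
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:lower} (lower bound)}\label{sec:lower}

After scaling and translating the noise, we may assume $\IW=1$ and {\sf A} with $\psi=\tanh$. By Lemma~\ref{lem:shrink}(a), it suffices to take $M<\infty$, fix $t\in(0,M)\setminus\{t_c\}$, and prove the bound $R=\cR(t)$. We use the notation of Section~\ref{sec:constr} with $t_*=t$ and $\theta=\theta_*$. We may assume $\|\hX\|\le2M\sqrt n$, since replacing a larger estimate by zero reduces the loss.

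Draw $u\sim{\sf N}(0,\alpha I_m/m)$ and $v\sim{\sf N}(0,(\beta+\ell)I_n/n)$ independently, and call their joint density $\pi$. Clip their coordinates at $\pm K_n/\sqrt m$ and $\pm K_n/\sqrt n$ to get $u',v'$. Here $K_n\to\infty$ slowly and $K_n^2\le\log m$. Put $X=\sqrt n\,u'v'^\sT$, and let $\PP$ be the law of $(u,v,Y)$. Then $\PP(X\in\cS(M))\to1$ and $\E\|X/\sqrt n-uv^\sT\|_F^2\to0$.

Apply Lemma~\ref{lem:score} with $\delta_n=(\log m)^2/\sqrt m$. It gives $T/\sqrt n=uv^\sT+Z+o_P(1)$ in operator norm, where $Z=N/(\sigma_n\sqrt n)$ is independent of $(u,v)$. Let $s_i,\hat u_i,\hat v_i$ be the singular values and vectors of $T/\sqrt n$, and put $a_i=\langle u,\hat u_i\rangle$, $b_i=\langle v,\hat v_i\rangle$. Perturbations of vanishing norm do not affect the limits in Lemma~\ref{lem:rmt}(b), so they hold for these quantities. Also, the empirical law of $s_1,\dots,s_m$ tends to $\mu$, and $s_2\le s_++o_P(1)$ by Weyl's inequality.

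\paragraph{Step 1: the mutual information.} With $0\log0=0$, define
\begin{equation}\label{eq:iota}
\iota(\tau)=\gamma\log\frac\alpha\gamma+\log(\beta+\ell)+\Lambda(H),\qquad
\Lambda(z)=\gamma\int\log(z^2-s^2)\,\de\mu+(1-\gamma)\log z .
\end{equation}
We have $\Lambda=-\gamma\log g_1-\log g_2+\gamma D$. Indeed, by \eqref{eq:MP} both sides have derivative $\gamma g_1+g_2$, and their difference vanishes at infinity. It follows that $\iota(\tau)=\tau$ for $t\le t_c$, while for $t\ge t_c$,
\[
\iota(\tau)=\gamma\log\frac{\tau(\gamma+\tau)}{\gamma(1+\tau)}+\log\frac{\tau(1+\tau)}{\gamma+\tau}+\frac\gamma\tau .
\]
In both ranges $\iota'(\tau)=1-\ell^2/\tau$. We claim that the mutual information satisfies
\begin{equation}\label{eq:MI}
\MI(u,v;Y)=\MI(X;Y)\le n\,\iota(\tau)/2+o(n).
\end{equation}

\begin{lemma}\label{lem:weak}
Let $\IW<\infty$. As $\eps\to0$, uniformly over random variables $x\in[-\eps,\eps]$ independent of $W_{11}$, we have $\MI(x;x+W_{11})=\frac12\IW\Var(x)+o(\eps^2)$.
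\end{lemma}

\begin{proof}
The function $f=\sqrt p$ is absolutely continuous, and $4\int(f')^2=\IW$. The mutual information equals $\int\mathcal E(y)\,\de y$, where $\mathcal E(y)=\E[\xi^2\log(\xi^2/\E\xi^2)]$ and $\xi=f(y-x)$. We have
\[
0\le\mathcal E(y)\le\frac{\Var(\xi^2)}{\E\xi^2}\le2(\sup\xi-\inf\xi)^2\le8\eps^2(\mathcal Mf')(y)^2,
\]
where $\mathcal Mf'\in L^2$ is the Hardy--Littlewood maximal function. Suppose that $f$ is differentiable at $y$. If $f(y)>0$, Taylor's formula gives $\mathcal E(y)=2f'(y)^2\Var(x)+o(\eps^2)$. If $f(y)=0$, then $f'(y)=0$, and the same expansion follows from the displayed bound by $\sup\xi-\inf\xi$. Now apply dominated convergence along any sequence of laws of $x$.
\end{proof}

Let $G$ have i.i.d.\ standard Gaussian entries, and replace the $W_{ij}$ by the $G_{ij}$ one at a time. By the chain rule, a replacement changes only the information between $X_{ij}$ and its observation, conditionally on the other observations. By Lemma~\ref{lem:weak}, the change is $o(\eps^2)$ with $\eps=K_n^2/\sqrt m$. If $K_n$ grows slowly enough, the $mn$ changes sum to $o(n)$.

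For the Gaussian channel, the I-MMSE formula \cite{GSV} states that
\[
\MI(X;X+G)=\frac12\int_0^\tau\E\big\|X/t-\E[X/t\mid Y_\lambda]\big\|_F^2\,\de\lambda,\qquad Y_\lambda=\sqrt\lambda\,X/t+G .
\]
The integrand is at most $n$. If $\sqrt\lambda>t_c$, then by Lemma~\ref{lem:rmt}(b) the top singular pair of $Y_\lambda$ has inner product $\ell(\sqrt\lambda)/\sqrt\lambda+o_P(1)$ with $X/(t\sqrt n)$. Using the best constant multiple of this pair as an estimator bounds the integrand by $n(\iota'(\lambda)+o(1))$. Integration proves \eqref{eq:MI}.

\paragraph{Step 2: a Gaussian substitute for the posterior.} Fix $s_0\in(s_+,H)$. The event $\Omega=\{s_2\le s_0\}$ depends only on $Y$ and has probability tending to one. Off $\Omega$, let $\pi_Y=\pi$. On $\Omega$, let $\pi_Y$ be the centered Gaussian density of $(u,v)$ under which different indices $i$ are independent and
\begin{equation}\label{eq:post}
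{\rm Cov}(a_i,b_i)=\frac1n\begin{pmatrix}H&-s_i\\-s_i&H\end{pmatrix}^{-1}\quad(i\le m,\ s_i\le s_0),\qquad
\Var(b_i)=\frac1{nH}\quad(i>m).
\end{equation}
If $s_1>s_0$, then $(a_1,b_1)$ is standard Gaussian. Let $\QQ$ be the law under which $Y$ has its true marginal and $(u,v)$ has conditional density $\pi_Y$.

Under $\PP$, Lemma~\ref{lem:rmt}(b) gives
\[
\sum_{i:\,s_i\le s_0}(Ha_i^2+Hb_i^2-2s_ia_ib_i)\to2\int(H^2-s^2)\,\de\nu_t+1-\gamma=1+\gamma .
\]
So the quadratic terms in $\log\pi$ and $\log\pi_Y$ are both $-n(1+\gamma)/2+o_P(n)$. Comparing the normalizing constants with \eqref{eq:iota}, we get $n^{-1}\log(\pi/\pi_Y)\to-\iota(\tau)/2$ in probability. This variable is bounded by $C(1+|u|^2+|v|^2)$, so its mean converges too. By \eqref{eq:MI},
\[
{\rm KL}(\PP\|\QQ)=\MI(u,v;Y)+\E\log(\pi/\pi_Y)=o(n).
\]
For any event $E$ we have $\PP(E)\log(1/\QQ(E))\le{\rm KL}(\PP\|\QQ)+\log2$. Hence, for fixed $c>0$,
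\begin{equation}\label{eq:transfer}
\QQ(E_n)\le2e^{-cn}\quad\Longrightarrow\quad\PP(E_n)\to0 .
\end{equation}

\paragraph{Step 3: two test vectors.} On $\Omega$, write $\phi_i=\phi(s_i)$ and define
\[
\xi=\sum_{i:\,s_i>s_0}a_i\hat u_i+\sum_{i\le m:\,s_i\le s_0}\frac{a_i-e^{-\theta}\phi_ib_i}{1-\phi_i^2}\hat u_i,\qquad
\zeta=\sum_{i\le n:\,s_i\le s_0}\frac{b_i-e^{\theta}\phi_ia_i}{1-\phi_i^2}\hat v_i .
\]
By \eqref{eq:phi},
\begin{equation}\label{eq:orth}
s(1+\phi^2)-2H\phi\cosh\theta=0 .
\end{equation}
Under \eqref{eq:post}, the covariance of the $i$-th coefficients of $\xi$ and $\zeta$ is a multiple of the left side at $s=s_i$. Thus, under $\QQ$ and given $Y$, the vectors $\xi$ and $\zeta$ are independent. Moreover $\zeta$ is centered Gaussian with covariance at most $CI/n$. Since $\hX$ is a function of $Y$, for each $\eps>0$ there is $c>0$ with
\[
\QQ\big(\Omega,\ |\xi^\sT\hX\zeta|>\eps\sqrt n\,|\xi|\big)\le2e^{-cn}.
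\]
By \eqref{eq:transfer}, $\xi^\sT\hX\zeta/|\xi|=o_P(\sqrt n)$ under $\PP$.

Lemma~\ref{lem:rmt}(b), \eqref{eq:mass} and Lemma~\ref{lem:shrink}(b) give, under $\PP$,
\[
\langle\xi,u\rangle\to A-e^{-\theta}P=e^{-\theta}R,\qquad\langle\zeta,v\rangle\to B-e^\theta P=e^\theta R .
\]
The squared norms $|\xi|^2$ and $|\zeta|^2$ have the same two limits, because \eqref{eq:orth} implies
\[
\frac{H(1+e^{\mp2\theta}\phi^2)-2e^{\mp\theta}s\phi}{(1-\phi^2)^2}=\frac{H-e^{\mp\theta}s\phi}{1-\phi^2}.
\]
Therefore
\[
\frac{\|\hX-X\|}{\sqrt n}\ge\frac{\langle\xi,u\rangle\langle\zeta,v\rangle}{|\xi|\,|\zeta|}-o_P(1)=R-o_P(1).
\]
Taking expectations on the event $\{X\in\cS(M)\}$ completes the proof.\qed

\section{Proof of Theorem \ref{thm:detailed} (upper bound)}\label{sec:upper}

By Lemma~\ref{lem:shrink}(d),
\begin{equation}\label{eq:UI}
\|\hX-X\|\le\|T-X-N\|+\|N\|+3\hat\sigma\sqrt n .
\end{equation}
With Lemma~\ref{lem:score}, this proves the theorem for $\IW=\infty$. For $\IW<\infty$, it shows that $\|\hX-X\|/\sqrt n$ is uniformly integrable. It then suffices to prove the bound in probability.

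\paragraph{Step 1: reduction to low rank.} We have
\begin{equation}\label{eq:frob}
\|X\|_F^2=\one^\sT(X\odot X)\one\le\delta_nn\sqrt m .
\end{equation}
Hence the best approximation $X_r$ of rank at most $r=\lfloor n^{3/4}\rfloor$ satisfies $\|X-X_r\|\le\|X\|_F/\sqrt{r+1}\le n^{3/8}$. Let $T',X',Z$ be $T,X_r,N$ divided by $\sigma_n\sqrt n$, and put $\lambda=\hat\sigma/\sigma_n$ and $M'=M/\sigma_n$. For large $n$, the pair $(X',Z)$ satisfies the first condition in \eqref{eq:adm}. By Lemma~\ref{lem:score} and Markov's inequality,
\begin{equation}\label{eq:config}
\|X'\|\le M',\qquad\PP\big(\|T'-X'-Z\|+|\lambda-1|>\delta_n^{1/10}\big)\le\delta_n^{1/10}.
\end{equation}
The normalized estimator is $\lambda F_{\hat t}[T'/\lambda]$, and $\hat t$ is a function of $T',\lambda,M'$. Put $t_0=\min\{M',t_c\vee\|X'\|\}$, so that $t_0\ge\|X'\|$.

\paragraph{Step 2: fixed $\kappa$.} We claim that there is $e(\kappa)$, tending to zero with $\kappa$, such that
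\begin{equation}\label{eq:claim}
\PP\big(\|\lambda F_{\hat t}[T'/\lambda]-X'\|>\cR(t_0)+e(\kappa)\big)\to0
\end{equation}
for \emph{every} sequence $(X',Z,T',\lambda,M')$ that is admissible and satisfies \eqref{eq:config}.

Passing to a subsequence, assume $t_0\to t_\infty\in[0,\infty]$. If $t_\infty=\infty$, then $\hat t=\infty$ with probability tending to one. Otherwise, by Lemma~\ref{lem:rmt}(a), the minimum in step 3 of the estimator tends to $t_\infty$ in probability. In both cases, with probability tending to one, $\hat t\ge t_\infty+\kappa/2$, and either $\hat t\le t_\infty+4\kappa$ or $t_\infty\ge1/\kappa-4\kappa$. Since $\cR$ is continuous on the compact set $[0,\infty]$, the difference $\cR(\hat t)-\cR(t_\infty)$ is then bounded by a quantity that depends only on $\kappa,\gamma$ and vanishes with $\kappa$.

Now take any of the finitely many grid points $t_*\ge t_\infty+\kappa/2$, and let $h(s)=s-F_{t_*}(s)$. Since $h\in C_0(\R)$, it is a uniform limit of polynomials in $(\pm{\rm i}-s)^{-1}$. Therefore $T\mapsto h[T]$ is uniformly continuous in operator norm. Also $\lambda h(\cdot/\lambda)\to h$ uniformly as $\lambda\to1$. Hence
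\[
\|\lambda F_{t_*}[T'/\lambda]-X'\|=\|F_{t_*}[X'+Z]-X'\|+o_P(1)\le\cR(t_*)+C_\gamma\sqrt\kappa+o_P(1),
\]
by Lemmas~\ref{lem:shrink}(d) and~\ref{lem:rmt}(c). This proves \eqref{eq:claim}.

\paragraph{Step 3: choice of $\kappa_n$.} Because \eqref{eq:claim} holds along every sequence, it holds uniformly over all configurations that satisfy \eqref{eq:config} and the first condition in \eqref{eq:adm}. This set of configurations depends only on $m,n,\delta_n$. So \eqref{eq:claim} remains true for a sequence $\kappa_n\to0$ chosen without reference to the noise law. Since $\sigma_n\to\IW^{-1/2}$, the theorem follows.\qed

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Run steps 3 and 4 of the estimator with $T=Y$ and $\hat\sigma=1$. Then \eqref{eq:UI} holds with $N=W$, and Steps 2 and 3 above apply with the second condition in \eqref{eq:adm}. The lower bound is Theorem~\ref{thm:lower}.
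\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BS} Z.~Bai and J.~W.~Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, Springer, 2010.
\bibitem{BvH} A.~S.~Bandeira and R.~van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, \emph{Ann. Probab.} 44 (2016).
\bibitem{BGN} F.~Benaych-Georges and R.~R.~Nadakuditi, The singular values and vectors of low rank perturbations of large rectangular random matrices, \emph{J. Multivariate Anal.} 111 (2012).
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford, 2013.
\bibitem{BrvH} T.~Brailovskaya and R.~van Handel, Universality and sharp matrix concentration inequalities, \emph{Geom. Funct. Anal.} 34 (2024).
\bibitem{Cox} D.~D.~Cox, A penalty method for nonparametric estimation of the logarithmic derivative of a density function, \emph{Ann. Inst. Statist. Math.} 37 (1985).
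\bibitem{DKW} C.~Davis, W.~M.~Kahan and H.~F.~Weinberger, Norm-preserving dilations and their applications to optimal error bounds, \emph{SIAM J. Numer. Anal.} 19 (1982).
\bibitem{DM} Y.~Deshpande and A.~Montanari, Information-theoretically optimal sparse PCA, \emph{Proc. ISIT}, 2014.
\bibitem{FKXS} O.~Y.~Feng, Y.-C.~Kao, M.~Xu and R.~J.~Samworth, Optimal convex $M$-estimation via score matching, arXiv:2403.16688.
\bibitem{GD} M.~Gavish and D.~L.~Donoho, Optimal shrinkage of singular values, \emph{IEEE Trans. Inform. Theory} 63 (2017).
\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51 (2005).
\bibitem{He} Z.~He, Q.~Chen, J.~Ma, H.~Zhang and X.~Yuan, Extensive-rank matrix denoising under i.i.d.\ non-Gaussian noise, arXiv:2611.29179.
\bibitem{Huang} J.~Huang, Mesoscopic perturbations of large random matrices, \emph{Random Matrices Theory Appl.} 7 (2018).
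\bibitem{Huber} P.~J.~Huber, \emph{Robust Statistics}, Wiley, 1981.
\bibitem{Hyv} A.~Hyv\"arinen, Estimation of non-normalized statistical models by score matching, \emph{J. Mach. Learn. Res.} 6 (2005).
\bibitem{IK} I.~A.~Ibragimov and R.~Z.~Khas'minskii, Weak signal transmission in a memoryless channel, \emph{Problems Inform. Transmission} 8 (1972).
\bibitem{KTJ} J.~M.~Kosterlitz, D.~J.~Thouless and R.~C.~Jones, Spherical model of a spin-glass, \emph{Phys. Rev. Lett.} 36 (1976).
\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a, Mutual information in rank-one matrix estimation, arXiv:1603.08447.
\bibitem{Leeb} W.~Leeb, Optimal singular value shrinkage for operator norm loss, arXiv:2005.11807.
\bibitem{LKZ} T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a, MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel, \emph{Proc. Allerton}, 2015.
\bibitem{Mio} L.~Miolane, Fundamental limits of low-rank matrix estimation: the non-symmetric case, arXiv:1702.00473.
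\bibitem{MRY} A.~Montanari, F.~Ruan and J.~Yan, Adapting to unknown noise distribution in matrix denoising, arXiv:1810.02954.
\bibitem{Parrott} S.~Parrott, On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem, \emph{J. Funct. Anal.} 30 (1978).
\bibitem{PWBM} A.~Perry, A.~S.~Wein, A.~S.~Bandeira and A.~Moitra, Optimality and sub-optimality of PCA for spiked random matrices and synchronization, arXiv:1609.05573.
\bibitem{Shmalo} Y.~Shmalo, Mesoscopic rectangular spikes under subspace local laws: outlier values and singular subspaces, arXiv:2608.19594.
\bibitem{Stone} C.~J.~Stone, Adaptive maximum likelihood estimators of a location parameter, \emph{Ann. Statist.} 3 (1975).
\bibitem{vdV} A.~W.~van der Vaart, \emph{Asymptotic Statistics}, Cambridge, 1998.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:shrink}}

\subsection{Parts (a) and (b)}

By \eqref{eq:mass}, the expression minimized in \eqref{eq:R} equals
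\[
\Big(\alpha-\frac{\alpha-\ell}2\Big)e^\theta+\Big(\beta-\frac{\alpha-\ell}2\Big)e^{-\theta}+\int\sqrt{H^2\sinh^2\theta+H^2-s^2}\,\de\nu_t .
\]
Both coefficients are positive. So the expression is positive, strictly convex and coercive in $\theta$. It is jointly continuous in $(t,\theta)$ by dominated convergence. This gives uniqueness, positivity and continuity on $(0,\infty)$. Continuity at $0$ and $\infty$ follows from $\rho-(\alpha-\ell)/2\le\cR\le\rho$.

For an arbitrary function $\phi$ with values in $[0,1)$, define
\[
\Phi_t(\theta,\phi)=\frac{\alpha e^\theta+\beta e^{-\theta}}2+\int\frac{H\phi^2\cosh\theta-s\phi}{1-\phi^2}\,\de\nu_t .
\]
For $L>s$, the minimum of $(L\phi^2-s\phi)/(1-\phi^2)$ is $-\frac12(L-\sqrt{L^2-s^2})$. It is attained when $2\phi/(1+\phi^2)=s/L$. Hence $\cR(t)=\min_{\theta,\phi}\Phi_t$, and at $t=t_*$ a minimizer is $\theta_*$ together with the function \eqref{eq:phi}.

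From now on $\phi$ is the function \eqref{eq:phi}. Then $\Phi_t(\theta,\phi)=\frac12(Ae^\theta+Be^{-\theta})-P$. Its minimum over $\theta$ is
\[
\Psi(t)=\sqrt{AB}-P,
\]
attained at $e^{2\theta}=B/A$. At $t=t_*$ this gives $\Psi(t_*)=R$ and $e^{2\theta_*}=B/A$, which is (b). Since $\cR(t)\le\Psi(t)$, the monotonicity of $\cR$ will follow from (c).

\subsection{Part (c)}

If $t_*=\infty$, then $\Psi=\rho\le1$. For finite $t_*$, we show that the continuous function $\Psi$ is nondecreasing on $(0,t_*]$.

For $t\le t_c$ we have $\ell=0$, and \eqref{eq:mass} gives
\[
\Phi_t(\theta,\phi)=\frac{(1-\gamma)e^{-\theta}}{2H}+\frac\gamma2\int\Big(\frac{\cosh\theta-\phi}{H-s}+\frac{\cosh\theta+\phi}{H+s}\Big)\frac{\de\mu}{1-\phi^2}.
\]
This decreases with $H$, so it increases with $t$.

Now let $t_c<t<t_*$. Put
\[
x=H^2=(1+\tau)(1+\gamma/\tau),\quad c=\int\frac{\phi^2}{1-\phi^2}\de\nu_t,\quad E=1+2c,\quad y=\frac{1-\tau}{1+\tau},\quad z=\frac yE .
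\]
A star denotes the value at $t_*$, and a prime denotes the derivative in $x$. Note that $\tau'>0$ and that $E\ge1$ is nonincreasing. Since $\alpha+\beta=H$ and $\beta-\alpha=Hy$, we have
\[
AB=\rho^2+xc(1+c),\qquad2\sqrt{AB}=HE\sqrt{1-z^2},\qquad k=\sqrt{1-z_*^2}\,/H_* .
\]
The last identity uses (b). Differentiating under the integral gives
\[
\big(xc(1+c)\big)'=-\gamma\int\frac{\phi^2}{1-\phi^2}\,\frac{s^2(1+c)+xc}{(x-s^2)^2}\de\mu,\qquad
P'=-\gamma\int\frac{s\phi}{1-\phi^2}\,\frac{\de\mu}{(x-s^2)^2}.
\]
As $s^2(1+c)+xc\le xE$, it follows that
\begin{equation}\label{eq:deriv}
2\sqrt{AB}\,\Psi'\ge\frac{(1-\gamma)\tau'}{(1+\tau)^2}-xE\gamma\int\frac{\phi\,\big(\phi-s\sqrt{1-z^2}/H\big)}{1-\phi^2}\,\frac{\de\mu}{(x-s^2)^2}.
\end{equation}

\emph{Case $t\ge1$.} Here $|z|\le|z_*|$ and $H\le H_*$. Thus $\phi\le ks\le s\sqrt{1-z^2}/H$, and $\Psi'\ge0$.

\emph{Case $t<1$.} Here $0<z<1$. The ratio $x_*/x$ decreases with $\gamma$, and $\gamma\le\tau^2$. Therefore
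\[
\frac{x_*}x\ge\frac{(1+\tau_*)(1+\tau^2/\tau_*)}{(1+\tau)^2}=1+\frac{(\tau_*-\tau)^2}{\tau_*(1+\tau)^2}\ge1+(y-y_*)^2 .
\]
Define $w\ge0$ by $1+w^2=(kH)^{-2}=x_*/(x(1-z_*^2))$. Then
\[
w^2\ge(y-y_*)^2+z_*^2\ge\frac{(y-y_*)^2+y_*^2}{E^2}\ge\frac{z^2}2 .
\]
So $f:=\phi(H)=(w+\sqrt{1+w^2})^{-1}$ satisfies $f^{-2}\ge1+2w\ge1+z$. The convex quadratic $(1+z)f^2-\sqrt{1-z^2}\,f-z$ is nonpositive at $f=0$ and at $f=(1+z)^{-1/2}$, hence also in between. This says that $f(f-\sqrt{1-z^2})\le z(1-f^2)$.

Since $\phi(s)\le fs/H$ for $s\le H$, the first factor of the integrand in \eqref{eq:deriv} is at most $zs^2/x$. By \eqref{eq:mass}, $x\nu_t(\R)=\gamma+\gamma/\tau$. Differentiating this gives $\gamma\int s^2(x-s^2)^{-2}\de\mu=\gamma\tau'/\tau^2$. Using $\gamma\le\tau^2$ twice, we conclude that
\[
2\sqrt{AB}\,\Psi'\ge\tau'\Big(\frac{1-\gamma}{(1+\tau)^2}-\frac{y\gamma}{\tau^2}\Big)\ge\tau'(y-y)=0 .
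\]

\subsection{Part (d)}

Let $0<t\le t_*$. Separating $e$ and $e'$ from the other coordinates,
\begin{equation}\label{eq:block}
F[\mathsf Y]-\mathsf u\mathsf v^*=\begin{pmatrix}F(H)-\ell&-\sqrt\ell\,\mathsf b^*\\-\sqrt\ell\,\mathsf a&\mathsf D\end{pmatrix},\qquad\mathsf D=R\phi-\mathsf a\mathsf b^* .
\end{equation}
Here $\phi$ acts by multiplication and annihilates the last coordinate. Let $V$ have columns $(\mathsf a,0)$ and $(0,\mathsf b)$. Then $R+\mathsf D^\sharp=R(1+\phi^\sharp)-VJV^*$. By \eqref{eq:mass},
\[
g:=V^*\big(R(1+\phi^\sharp)\big)^{-1}V=\frac1R\begin{pmatrix}A-\ell&-P\\-P&B\end{pmatrix}.
\]
The largest eigenvalue of $Jg$ is $(\sqrt{(A-\ell)B}-P)/R$. By (c) it is at most $1$, and it is less than $1$ if $\ell>0$. Hence $\|\mathsf D\|\le R$, which gives $L_F(t)\le R$ for $t\le t_c$.

For $t>t_c$, the operator $R+\mathsf D^\sharp$ is invertible, and $V^*(R+\mathsf D^\sharp)^{-1}V=g(1-Jg)^{-1}$. Put $\Delta=(R+P)^2-(A-\ell)B$. By (c) and \eqref{eq:mass}, $\Delta\ge\ell B\ge\ell(A-\ell)$. In particular $q$ is well defined and continuous. Let $\mathsf E$ be the operator \eqref{eq:block} with $q=q(t)$ in place of $F(H)$. The Schur complement of $R+\mathsf D^\sharp$ in $R+\mathsf E^\sharp$ is
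\[
R+qJ-\ell(J-g)^{-1}=R+qJ-\frac{\ell R}\Delta\begin{pmatrix}B&R+P\\R+P&A-\ell\end{pmatrix}
=R\,\diag\Big(1-\frac{\ell B}\Delta,\ 1-\frac{\ell(A-\ell)}\Delta\Big).
\]
It is positive semidefinite, so $\|\mathsf E\|\le R$. Thus $|q-\ell|\le R$, and $L_F(t)\le R$ for $t_c+\kappa\le t\le t_*$.

For $t_c<t\le t_c+\kappa$ we have $\ell\le C_\gamma\kappa$, and so $|F(H)|\le R+C_\gamma\kappa$ by interpolation. The off-diagonal blocks of \eqref{eq:block} have norm $O(\sqrt\kappa)$. This gives the stated bound on $L_F$.

Finally, for $t>t_c$ we have $0\le H-\ell=(1+\gamma+2\gamma/\tau)/H\le2$. Together with $|q-\ell|\le1$, this yields $|s-F(s)|\le3$. For finite $t_*$, the decay at infinity holds by construction. For $t_*=\infty$, we have $q=\ell/(1-(\alpha-\ell)\beta)=H+O(1/H)$.\qed

\section{Proof of Lemma \ref{lem:rmt}}

Let $X=U\Sigma V^\sT$ be a thin singular value decomposition of rank $r$, and put $S=\diag(U,V)$. Then $X^\sharp=S(J\otimes\Sigma)S^\sT$. Let $\mu_1$ be the symmetrization of $\mu$, and let $\mu_2$ be $\gamma\mu_1$ plus an atom of mass $1-\gamma$ at zero. Their Stieltjes transforms are $g_1$ and $g_2$.

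\paragraph{Step 1: the noise on the signal space.} We show that, for continuous $h$,
\begin{equation}\label{eq:iso}
\Big\|S^\sT h[Z^\sharp]S-\diag\Big(\int h\,\de\mu_1,\int h\,\de\mu_2\Big)\otimes I_r\Big\|=o_P(1).
\end{equation}
Let $G$ have i.i.d.\ ${\sf N}(0,1/n)$ entries. We use the following case of \cite[Theorem 2.6]{BrvH}. If $|Z_{ij}|\le K$ and $Q$ is deterministic and symmetric, then with probability at least $1-2ne^{-x}$, the spectra of $Q+Z^\sharp$ and $Q+G^\sharp$ are within Hausdorff distance $C(\sqrt{x/n}+K^{1/3}x^{2/3}+Kx)$. For $K=n^{-2/5}$ and $x=2\log n$, this distance is $o(1)$. In particular $\|Z\|\to s_+$.

Fix $z>4$ and a deterministic sequence of unit vectors $w=(w_1,w_2)\in\R^m\times\R^n$. Put $\chi=|w_1|^2g_1+|w_2|^2g_2$, a strictly decreasing function on $(s_+,\infty)$. By orthogonal invariance and the Marchenko--Pastur law, $w^\sT(z'-G^\sharp)^{-1}w=\chi(z')+o_P(1)$ for each $z'>s_+$. So the top eigenvalue of $G^\sharp+ww^\sT/\chi(z)$ tends to $z$. The same then holds with $Z$ in place of $G$. The eigenvalue equation now gives $w^\sT(z-Z^\sharp)^{-1}w=\chi(z)+o_P(1)$.

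On $\{\|Z\|\le3\}$, this quadratic form equals
\[
\max_{|y|\le1}\big\{2\langle w,y\rangle-y^\sT(z-Z^\sharp)y\big\},
\]
which is a convex $1$-Lipschitz function of the entries of $Z$. Its median is $\chi(z)+o(1)$, uniformly in $w$. By Talagrand's inequality \cite[Chapter 7]{BLM}, it deviates from its median by $\eps$ with probability at most $4\exp(-c\eps^2n^{4/5})$. In the Gaussian case the bound is $2\exp(-c\eps^2n)$. Take a union bound over a $1/4$-net, of size at most $9^{2r}$, of the unit sphere in the range of $S$. This proves \eqref{eq:iso} for $h(s)=1/(z-s)$. These functions span a dense subspace of $C[-3,3]$, so \eqref{eq:iso} holds in general.

\paragraph{Step 2: the limit operator.} Let $\mathsf Z$ be multiplication by $s$ on $L^2(\mu_1)\oplus L^2(\mu_2)$. Put $e_1=(1,0)$, $e_2=(0,1)$ and $\mathsf X_t=t(e_1e_2^*+e_2e_1^*)$. The matrix of $(z-\mathsf Z-\mathsf X_t)^{-1}$ between the vectors $\sqrt\alpha\,e_1$ and $\sqrt{\beta+\ell}\,e_2$ is
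\[
\frac1{1-\tau D}\begin{pmatrix}\alpha g_1&\tau D\\\tau D&(\beta+\ell)g_2\end{pmatrix}.
\]
If $\gamma>0$ and $s$ is in the bulk, then \eqref{eq:MP} gives
\[
|D|^2=1/\gamma,\qquad|1-\tau D|^2=\tau(H^2-s^2)/\gamma,\qquad{\rm Im}\,D=s\,{\rm Im}\,g_1 .
\]
Use Stieltjes inversion there, and take residues at $0$, where $D=-1$, and at $\pm H$ if $t>t_c$. This shows that the matrix spectral measure is
\begin{equation}\label{eq:spec}
\begin{pmatrix}H&s\\s&H\end{pmatrix}\frac{\gamma\,\mu_1(\de s)}{H^2-s^2}
+\frac{1-\gamma}H\begin{pmatrix}0&0\\0&1\end{pmatrix}\boldsymbol\delta_0
+\frac\ell2\sum_\pm\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}\boldsymbol\delta_{\pm H},
\end{equation}
where $\boldsymbol\delta$ denotes a point mass. There is no other part, because by \eqref{eq:mass} the diagonal masses already equal $\alpha$ and $\beta+\ell$.

The measure \eqref{eq:spec} is also the spectral measure of $\mathsf Y^\sharp$ with respect to $(\mathsf u,0)$ and $(0,\mathsf v)$. The pair $e_1,e_2$ is cyclic for $\mathsf Z+\mathsf X_t$. So this operator, with the two scaled vectors, embeds isometrically in the dilated limit model, and $\mathsf X_t$ corresponds to $(\mathsf u\mathsf v^*)^\sharp$. Hence
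\begin{equation}\label{eq:limitloss}
\|\mathsf Z+\mathsf X_t\|=H(t\vee t_c),\qquad\|F[\mathsf Z+\mathsf X_t]-\mathsf X_t\|\le L_F(t).
\end{equation}

\paragraph{Step 3: bounded signals.} Suppose that $\|X\|$ is bounded, and let $p$ be a polynomial of degree $j$. The matrix $S^\sT p[X^\sharp+Z^\sharp]S$ is a fixed noncommutative polynomial in $J\otimes\Sigma$ and the matrices $S^\sT(Z^\sharp)^iS$. By \eqref{eq:iso}, it is within $o_P(1)$ of the direct sum, over the singular values $t$ of $X$, of the corresponding $2\times2$ matrices for $\mathsf Z+\mathsf X_t$. Polynomial approximation and \eqref{eq:spec} now give (b) and the lower bound on $\|X+Z\|$ in (a).

For (c), fix $\eps>0$ and choose $p$ within $\eps$ of $F$ on a large interval. Put $K=[S,Z^\sharp S,\dots,(Z^\sharp)^jS]$ and $Q=R+3\eps+p[Z^\sharp]$. With probability tending to one, $Q\succeq\eps$. Expanding $p$ gives
\begin{equation}\label{eq:expand}
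R+3\eps+p[X^\sharp+Z^\sharp]-X^\sharp=Q+K\Gamma K^\sT,
\end{equation}
where $\Gamma$ is symmetric and its blocks are noncommutative polynomials of the same kind as above. With $\Xi=K^\sT Q^{-1}K$, the matrix \eqref{eq:expand} is positive semidefinite if and only if $1+\Xi^{1/2}\Gamma\,\Xi^{1/2}\succeq0$.

The same identities hold for $\mathsf Z+\mathsf X_t$, with matrices $\Xi_\infty,\Gamma_t$ of size $2(j+1)$. In that case the left side of \eqref{eq:expand} is at least $2\eps$, by \eqref{eq:limitloss}. So $1+\Xi_\infty^{1/2}\Gamma_t\,\Xi_\infty^{1/2}\succeq c$, where $c>0$ does not depend on $t$ in the bounded range considered. By \eqref{eq:iso} and the uniform continuity of the operator square root,
\[
\Big\|\Xi^{1/2}\Gamma\,\Xi^{1/2}-\bigoplus\nolimits_t\Xi_\infty^{1/2}\Gamma_t\,\Xi_\infty^{1/2}\Big\|=o_P(1).
\]
Thus \eqref{eq:expand} is positive semidefinite with probability tending to one, and then $\|F[X+Z]-X\|\le R+4\eps$. The same argument with $p(s)=s$, and without the term $-X^\sharp$, gives the upper bound in (a).

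\paragraph{Step 4: unbounded signals.} Let $t_*=\infty$ and $h(s)=s-F(s)$. Then $F[X+Z]-X=Z-h[X+Z]$. Let $X_L$ be $X$ with its singular values capped at $L$, and write $\mathsf G_X=({\rm i}-X^\sharp)^{-1}$. We have $\|\mathsf G_X-\mathsf G_{X_L}\|\le2/L$ and
\[
\mathsf G_{X+Z}-\mathsf G_{X_L+Z}=(1+\mathsf G_{X+Z}Z^\sharp)(\mathsf G_X-\mathsf G_{X_L})(1+Z^\sharp\mathsf G_{X_L+Z}).
\]
On $\{\|Z\|\le3\}$, this has norm at most $32/L$. Since $h$ is a uniform limit of polynomials in $(\pm{\rm i}-s)^{-1}$, it follows that $\|h[X+Z]-h[X_L+Z]\|\to0$ as $L\to\infty$, uniformly in $n$ and $X$ on this event. Apply Step 3 to $X_L$ and let $L\to\infty$.\qed

\section{Proof of Lemma \ref{lem:score}}

Write $\delta=\delta_n$. Constants may depend on $\psi$ and on the noise law. In this appendix $\E f$ and $\Var f$ refer to $f(W_{11})$.

\paragraph{The population score.} Let $b_j=\E\varphi_j'$, and let $C_0$ be the covariance matrix of $(\varphi_j(W_{11}))_{j\le d}$. Define $a,c$ from $(b,C_0)$ as in step 1 of the estimator. The map $(b,C_0)\mapsto c$ is bounded and Lipschitz, with constants $d^{O(1)}$, on $\{|b_j|\le1,\ C_0\succeq0\}$. With $f_x=\sum_{j\le d}x_j\varphi_j$,
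\[
a^\sT b=\max_{x\in\R^d}\big\{2\E f_x'-\Var f_x-|x|^2/d\big\}.
\]
Huber's characterization \cite[Theorem 4.2]{Huber} says that, for every law, $\IW$ is the supremum of $(\E f')^2/\E f^2$ over $f\in C_c^1(\R)$ with $\E f^2>0$. Periodize such an $f$ with period $2\pi L$, for a large integer $L$, and take Fej\'er means. This shows that $(\E f',\Var f)$ is a limit of the corresponding pairs for finite combinations of the $\varphi_j$. Hence $\liminf a^\sT b\ge\IW>0$, and $c^\sT b=1$ for large $n$.

Put $N_j=\varphi_j(W)-(\E\varphi_j)\one\one^\sT$, $N=\sum_jc_jN_j$ and $\sigma_n^2=c^\sT C_0c$. Then $\sigma_n^2\le1/a^\sT b$. If $\IW<\infty$, integration by parts and the Cauchy--Schwarz inequality give $1=(\E f_c')^2\le\IW\sigma_n^2$. So $\sigma_n^2\to1/\IW$ in all cases. The entries of $N$ are bounded by $d^{O(1)}\le(\log n)^C$.

\paragraph{Linearization.} We use the following bound \cite[Corollary 3.12 and Remark 3.13]{BvH}. If an $m\times n$ matrix $Q$ has independent centered entries bounded by $K$, and the variances in each row and each column sum to at most $v$, then $\E\|Q\|^2\le C(v+K^2\log n)$. This gives the claimed bound on $\E\|N\|^2$, and also $\E\|N_j\|^2\le Cn$.

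Each $\varphi_j$ is bounded by $1$, as are its first two derivatives. So the mean of $\varphi_j(Y)-\varphi_j(W)-b_jX$ is dominated entrywise by $X\odot X$, and its norm is at most $\delta\sqrt n$. The centered part of this matrix has independent entries bounded by $4$, with variances dominated by $X\odot X$. The row and column sums of $X\odot X$ are at most $\sqrt n\|X\odot X\|\le\delta n$. Also, $\|Q^\circ\|\le2\|Q\|$ for any $Q$, and $\E\|N_j^\circ-N_j\|^2\le1$. Therefore
\[
\varphi_j(Y)^\circ=b_jX^\circ+N_j+\Delta_j,\qquad\E\|\Delta_j\|^2\le C\delta n .
\]
Since $c^\sT b=1$, we obtain
\begin{equation}\label{eq:rem}
T-X-N=\sum_j\hat c_j\Delta_j+\sum_j(\hat c_j-c_j)(b_jX^\circ+N_j)+(\hat x-\overline X)\one\one^\sT .
\end{equation}

\paragraph{The remainder.} Put $\omega=\sqrt\delta\,m^{-1/4}$, so that $\omega^2\ge(mn)^{-1/2}$. By \eqref{eq:frob}, the entries of $X$ have mean square at most $\omega^2$. Hence, for bounded Lipschitz $f$, the difference $\overline{f(Y)}-\E f$ is $O(\omega)$ in $L^2$. It follows that $|\hat c-c|$ and $\hat\sigma^2-\sigma_n^2$ have $L^2$ norm at most $d^{O(1)}\omega$. Also $\|X\|\le\|X\|_F\le\sqrt{\delta n}\,m^{1/4}$. By the Cauchy--Schwarz inequality, both sums in \eqref{eq:rem} have expected norm at most $d^{O(1)}\sqrt{\delta n}$.

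Let $\lambda=\E\psi'>0$, and take $n$ so large that $\lambda\ge1/d$. By {\sf A} and Taylor's formula, $\overline{\psi(Y)}-\lambda\overline X$ is $O(\omega^2)$ in $L^2$. Moreover $|\overline X|\le\omega$, and $\overline{\psi'(Y)}-\lambda$ is $O(\omega)$ in $L^2$. Thus $\E|\hat x-\overline X|\le Cd\omega^2$, and the last term of \eqref{eq:rem} has expected norm at most $Cd\delta\sqrt n$. Since $d^{O(1)}\sqrt\delta\le\delta^{1/3}$ for large $n$, the lemma follows.\qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

The idea is that the variance of a column of $X$ acts as a nuisance parameter for its mean. Draw independently $a_j$ uniform on $[-L,L]$, $b_j$ uniform on $\{0,\delta/2\}$, and random signs $\eps_{ij}$. Put
\[
X_{ij}=m^{-1/2}a_j+m^{-1/4}\sqrt{b_j}\,\eps_{ij}.
\]
For large $m$ we have $\|X\odot X\|\le\sqrt{mn}\max X_{ij}^2\le\delta\sqrt n$. Also $\E|m^{-1/2}X^\sT\one-a|^2=o(n)$. Let $\hat a$ be $m^{-1/2}\hX^\sT\one$ with its coordinates clipped to $[-L,L]$. Then $\|\hX-X\|\ge|\hat a-a|-o_P(\sqrt n)$.

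Given $Y$, the $a_j$ are independent and bounded. By Chebyshev's inequality, $|\hat a-a|^2/n\ge v_m-o_P(1)$, where $v_m$ is the Bayes squared error for $a_1$ given the first column. It suffices to show that $\liminf v_m>1$ for some $L$.

The variable $E=e^{-W_{11}}$ is standard exponential. A shift by $h$ has likelihood ratio $\exp(h-(e^h-1)E)$, which is analytic in $L^2$ near $h=0$. Averaging over the sign, the likelihood ratio of one entry given $(a_1,b_1)$ is
\[
1+m^{-1/2}\big[(a_1-b_1/2)(1-E)+b_1(1-2E+E^2/2)\big]+O_{L^2}(1/m).
\]
The two Laguerre polynomials in this expression are centered and orthonormal. Hence the column is locally asymptotically normal \cite[Chapter 7]{vdV}. In the limit experiment one observes $a_1-b_1/2+G_1$ and $b_1+G_2$, with $G_1,G_2$ independent standard Gaussians. The Bayes estimators are bounded. So, by Le Cam's third lemma, $\liminf v_m$ is at least the Bayes risk of the limit experiment.

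As $L\to\infty$, the first observation is far from $\pm L$ with probability tending to one. The posterior of $a_1$ then approaches its form under a flat prior. By Fatou's lemma, the Bayes risk has lower limit at least
\[
1+\tfrac14\E\Var(b_1\mid b_1+G_2)>1 .
\]
This completes the proof.\qed

\end{document}
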